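\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{exmp}[equation]{Example}
\newtheorem{parag}[equation]{}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
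\newcommand{\one}{\mathbf{1}}
\newcommand{\Hb}{\mathrm{H}_{\bullet}}
\newcommand{\Cb}{\mathrm{C}_{\bullet}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[A sharp categorified monodromy equivalence]{Relative loop spaces and a sharp categorified monodromy equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when local systems of presentable $(\infty,n)$-categories on a space $X$ can be presented as iterated modules. Pascaleff, Pavia and Sibilla obtained such a presentation, over the $\EE_{n+1}$-algebra $\Omega^{n+1}X$, for $n$-connected $X$. We replace the base point by a map $f\colon Y\to X$. If $Y$ is $d$-truncated and $f$ is $(n-d)$-connected, we prove that local systems on $X$ with pointed coefficients are iterated modules over an $\EE_{n+1-d}$-monoidal $(\infty,d)$-category attached to a relative loop space. Their theorem is the case $d=0$, while for $n\geqslant2$ the case $d=n-1$ applies to every connected space. Over a field we determine, for every $d<n$, exactly which maps $f$ give an equivalence. Along the way we classify $n$-affine spaces in all characteristics: $X$ is $n$-affine if and only if the homology of $\Omega^{n+1}X$ is a finite-dimensional local algebra.
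\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper is about presentations of higher local systems by monodromy data. The starting point is classical. On a connected space $X$, taking the stalk at a base point identifies local systems of complexes of $\kk$-vector spaces with modules over the algebra of chains $\Cb(\Omega X;\kk)$. In \cite[Theorem B]{PPSa}, Pascaleff, Pavia and Sibilla categorified this statement using Stefanich's presentable $n$-categories \cite{Ste}. Write $\Loc^n(X)$ for local systems of presentable $n$-categories which are linear over a presentably symmetric monoidal category $\sA$, and $\Mod^m$ for the operation of taking modules $m$ times. They prove that, if $X$ is $n$-connected, then
\begin{equation}\label{pps}\tag{$*$}
\Loc^n(X)\simeq\Mod^{n+1}\bigl(\Omega^{n+1}X\otimes\one_{\sA}\bigr).
\end{equation}

The strength of \eqref{pps} is that it encodes an $(n+1)$-category in an algebra of much lower categorical level. Its hypothesis, however, becomes more restrictive as $n$ grows. It is suggested in \cite[Section 3.2]{PPSa} that general spaces be treated one component of each loop space at a time. This does not give iterated modules over a single algebra: as soon as $\pi_1X\neq1$, a base point allows one to take modules only once (Example \ref{ex:point}).

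We obtain presentations for general spaces by changing the base point. A point is a connected $0$-truncated space, and the hypothesis of \eqref{pps} says that it maps to $X$ by an $n$-connected map. We show that the two numbers can be traded against each other, and over a field we find the exact limits of this trade.

\subsection*{I.1. Main results}
Fix integers $n\geqslant1$ and $0\leqslant d\leqslant n$, and set $m=n+1-d$. Let $f\colon Y\to X$ be a map of connected spaces, and let $\Omega^m_YX$ be the space of maps of pairs $(D^m,S^{m-1})\to(X,Y)$. In Section \ref{sec:one} we construct an $\EE_m$-monoidal presentable $d$-category $\sH_m(f)$ and a \emph{relative monodromy functor} of presentable $(n+1)$-categories
\[
\mu_m(f)\colon\Mod^m\bigl(\sH_m(f)\bigr)\longrightarrow\Loc^n(X).
\]
For $d\geqslant1$ we have $\sH_m(f)=\Loc^{d-1}(\Omega^m_YX)$. For $d=0$ it is an $\EE_{n+1}$-algebra in $\sA$, equal to $\Omega^{n+1}X\otimes\one_{\sA}$ when $Y$ is a point. The following is proved in Section \ref{sec:two}.

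\begin{mainthm}[Theorem \ref{thm:truncated}]\label{A}
Suppose that $Y$ is $d$-truncated and $f$ is $(n-d)$-connected. If $d\geqslant1$, suppose that $\sA$ has a zero object. Then $\mu_m(f)$ is an equivalence.
\end{mainthm}

The case $d=0$ is \eqref{pps}. For $n\geqslant2$ and $d=n-1$, we may take for $Y$ a wedge of circles generating $\pi_1X$, and no hypothesis on $X$ remains. For instance, local systems of stable presentable $2$-categories on \emph{any} connected space are twofold modules over a braided monoidal category.

In Section \ref{sec:three} we take $\sA=\Mod_{\kk}$, for a field $\kk$ of characteristic $p\geqslant0$. Call an augmented graded algebra \emph{Artinian} if it is finite-dimensional and its augmentation ideal is nilpotent. When $p=0$, a finite $p$-group means the trivial group. Our main result is a necessary and sufficient condition, with no finiteness assumptions on the spaces.

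\begin{mainthm}[Theorem \ref{thm:sharp}]\label{B}
Let $d<n$. Over $\kk$, the functor $\mu_m(f)$ is an equivalence if and only if the following conditions hold.
\begin{enumerate}
\item The map $f$ is $(n-d)$-connected.
\item The algebra $\Hb(\Omega^iY;\kk)$ is Artinian for $d<i\leqslant n$. If $d=0$, then moreover $\Hb(Y;\kk)$ is finite-dimensional.
\item The image of $\pi_{n+1}(f)$ is a finite $p$-group. If $p=0$, then moreover $\pi_i(f)\otimes\QQ=0$ for all $i>n$.
\end{enumerate}
\end{mainthm}

When these conditions fail, no other $\EE_m$-algebra $B$ admits an equivalence $\Mod^m(B)\simeq\Loc^n(X)$ carrying the regular module to $f_!\one$ (Proposition \ref{prop:criterion}). All our necessity statements concern generators of this form. We make no claim about other generators.

In the remaining case $d=n$, the map of most interest is the identity. Here $\mu_1(\id_X)$ is an equivalence precisely when $X$, or its Betti stack, is \emph{$n$-affine} in the sense of Gaitsgory and Stefanich \cite{Gai,SteT}. This property is studied in \cite{PPSb}. There it is reduced to the monadicity of global sections on $\Omega^nX$, a criterion which the authors point out is not explicit. They deduce, in characteristic zero, that it is sufficient for $X$ to be $n$-truncated and necessary that $\pi_{n+1}X=0$ \cite[Theorems A and B]{PPSb}. We close the gap between these conditions, over every field.

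\begin{mainthm}[Theorem \ref{thm:affine}]\label{C}
A connected space $X$ is $n$-affine over $\kk$ if and only if $\Hb(\Omega^{n+1}X;\kk)$ is Artinian. Equivalently, $\pi_{n+1}X$ is a finite $p$-group and:
\begin{itemize}
\item if $p=0$, the graded vector space $\bigoplus_{i>n+1}\pi_iX\otimes\QQ$ is finite-dimensional and concentrated in degrees $i\equiv n\pmod 2$;
\item if $p>0$, the $p$-completion of the $(n+1)$-connected cover of $X$ is $K(\ZZ_p^r,n+2)$ for some integer $r\geqslant0$.
\end{itemize}
\end{mainthm}

Finally, let $\ell_n(X)$ be the least $d$ such that $\mu_{n+1-d}(f)$ is an equivalence over $\kk$ for some $f\colon Y\to X$. It is the lowest categorical level at which relative monodromy describes $\Loc^n(X)$.

\begin{mainthm}[Corollary \ref{cor:level}]\label{D}
Let $X$ be a connected space.
\begin{enumerate}
\item We have $\ell_n(X)=0$ if and only if $X$ is $n$-connected.
\item If $n\geqslant2$ then $\ell_n(X)\leqslant n-1$, with equality for $X=S^2\vee S^2$.
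\item Let $p=0$, let $2d<n$, and let $X$ be $(n+1)$-truncated. Then $\ell_n(X)\leqslant d$ if and only if $\pi_iX=0$ for $d<i\leqslant n-d$ and the map $X\to\tau_{\leqslant d}X$ has a section.
\end{enumerate}
\end{mainthm}

Several ideas in this paper have precedents. Morita equivalences for the convolution category on $Y\times_XY$ were proved for perfect stacks by Ben-Zvi, Francis and Nadler \cite{BFN}; see \cite{SY} for convolution of sheaves of higher categories. The case $n=2$, $d=1$ has two close relatives. D\'ecoppet showed that every fusion $2$-category is Morita equivalent to a connected one \cite{Dec}. Scheimbauer and Van Dyke showed that the braided convolution category on the loop stack of a stack with diagonal descent is Morita trivial \cite{SV}, which is an algebro-geometric analogue of our case $X=*$. Our passage from $f$ to its loops (Proposition \ref{prop:loop}) is a relative variant of the reduction in \cite{PPSb}. What makes the outcome explicit is Proposition \ref{prop:necessary}, which combines a telescope in the style of Bass \cite{Bas} with Sweedler's argument on integrals in Hopf algebras \cite{Swe}.

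\subsection*{Notations and conventions}
\begin{itemize}
\item Categories and $n$-categories are $(\infty,1)$- and $(\infty,n)$-categories, and spaces are small. We follow \cite{HTT,HA}, and treat size as in \cite{Ste,PPSa}.
\item The category $\sA$ is presentably symmetric monoidal, and is not the terminal category. A category is \emph{pointed} if it has a zero object. Monoidal units are denoted by $\one$.
\item A map is \emph{$r$-connected} if its fibres are $(r-1)$-connected. For connected spaces, this means that it is bijective on $\pi_i$ for $i<r$ and surjective on $\pi_r$.
\item For a based connected space $X$, we write $\Omega^r_0X$ for the component of the base point in $\Omega^rX$. In particular $\Omega^0_0X=X$.
\item $\Mod(R)$ denotes right modules. The left modules of \cite{PPSa} are obtained by reversing multiplications.
\end{itemize}

\section{Higher local systems and relative loop spaces}\label{sec:one}

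\subsection{Preliminaries on presentable \texorpdfstring{$n$}{n}-categories}
We begin with the formal facts about limits and modules that we shall need. Some care is required, because limits and morphism objects of presentable $n$-categories need not be presentable \cite{Aok}. We use only limits indexed by spaces.

\begin{parag}
Set $\PP_0=\sA$. Let $\PP_{j+1}$ be the category of $\kappa_0$-compact $\PP_j$-modules in large cocomplete categories, where $\kappa_0$ is the first large cardinal \cite[Section 5]{Ste}. Thus $\PP_j$ is the category of $\sA$-linear presentable $j$-categories, and $\PP_1=\Mod_{\sA}(\mathrm{Pr}^{\mathrm L})$. Among all cocomplete $\PP_j$-modules, $\PP_{j+1}$ is closed under small colimits and tensor products, and it contains $\Mod(R)$ for every algebra $R$ in $\PP_j$. An equivalence in $\PP_{j+1}$ induces an equivalence of the associated $(j+1)$-categories.

For a space $X$ we set $\Loc^j(X)=\Fun(X,\PP_j)$. Its associated $(j+1)$-category is denoted $(j+1)\mathbf{LocSysCat}^j(X;\sA)$ in \cite{PPSa}. For a map $f$, the restriction $f^*$ has a left adjoint $f_!$, which satisfies base change and the projection formula. We write $\Gamma(X,-)$ for the limit over $X$.
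\end{parag}

\begin{lemma}\label{lem:ambi}
Let $j\geqslant1$ and let $K$ be a space.
\begin{enumerate}
\item The functor $\Gamma(K,-)\colon\Loc^j(K)\to\PP_j$ exists and is computed on underlying categories. It preserves small colimits and is $\PP_j$-linear. Moreover $\PP_j$ is pointed, and $\Loc^{j-1}(K)\in\PP_j$ is the free $\PP_{j-1}$-module on $K$, via $z\mapsto z_!\one$.
\item For $\sC\in\Loc^j(K)$ and $y\in K$, the evaluation $U\colon\Gamma(K,\sC)\to\sC_y$ has a left adjoint $L$, with $ULc\simeq\colim_{h\in\Omega_yK}hc$. It commutes with all morphisms of $\Loc^j(K)$.
\item If $j\geqslant2$, then $U$ also has a right adjoint $R$ which commutes with all morphisms of $\Loc^j(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is categorical ambidexterity; compare \cite[Theorem 5.5.14]{Ste}. By \cite[Section 1.1]{BM}, limits and colimits of cocomplete categories indexed by a space are canonically equivalent, and for constant diagrams the equivalence is given by left Kan extension from points. Hence $\lim_K$ preserves colimits. It also commutes with tensoring by a cocomplete category: it suffices to check this on the diagrams $z_!\sD\simeq z_*\sD$, where it follows from the constant case. Limits and colimits of modules are computed on underlying objects, and relative tensor products are bar constructions, so the same holds for $\PP_{j-1}$-modules. Every diagram in $\PP_j$ is built by small colimits from diagrams $z_!\sD$ with $\sD\in\PP_j$, so its limit lies in $\PP_j$. The last two assertions are the cases of the empty and of the constant diagram.

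For (2), view $\Gamma(K,\sC)$ as the category of sections of the fibration classified by $\sC$. Relative left Kan extension \cite[Section 4.3.2]{HTT} gives $L$, with $(Lc)_z=\colim_{\gamma\colon y\to z}\gamma c$. Morphisms of local systems preserve these colimits.

For (3), let $K'$ be any space. By (1) for $j-1$, the constant diagram functor $\PP_{j-1}\to\Fun(K',\PP_{j-1})$ has a linear and colimit-preserving right adjoint. Tensor this adjunction with $\sD\in\PP_j$. By (1) for $j$, we obtain a right adjoint to the constant diagram functor $\sD\to\Fun(K',\sD)$, naturally in $\sD$. So objects of $\PP_j$ have limits indexed by spaces, and morphisms of $\PP_j$ preserve them. The dual of the argument for (2) now applies.
\end{proof}

\begin{defn}
A \emph{marked object} of $\PP_{j+1}$ is a pair $(\sM,P)$ with $\sM\in\PP_{j+1}$ and $P\in\sM$; that is, an $\EE_0$-algebra. We write $\Hom(P,-)$ for the right adjoint of $-\otimes P\colon\PP_j\to\sM$, when it exists. We call $P$ \emph{atomic} if this right adjoint exists, preserves small colimits and is $\PP_j$-linear. We write $\langle P\rangle\subseteq\sM$ for the closure under small colimits of the objects $V\otimes P$, with $V\in\PP_j$.

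For $j\geqslant1$, let $\sE_j$ be the full subcategory of marked objects of $\PP_{j+1}$ with $P$ atomic. Let $\sE_0$ be the category of all marked objects of $\PP_1$.
\end{defn}

Linear colimit-preserving adjunctions can be tensored together, so $\sE_j$ is closed under tensor products. Marking the regular module gives a functor $\Mod\colon\Alg(\PP_j)\to\sE_j$, which is fully faithful and symmetric monoidal \cite[Theorems 4.8.5.5 and 4.8.5.16]{HA}. By Dunn additivity it takes $\EE_{r+1}$-algebras to $\EE_r$-algebras. Thus an $\EE_m$-algebra $B$ in $\PP_d$ determines a marked object $\Mod^m(B)$ of $\PP_{d+m}$.

\begin{lemma}\label{lem:morita}
The functor $\Mod\colon\Alg(\PP_j)\to\sE_j$ has a lax symmetric monoidal right adjoint $(\sM,P)\mapsto\End(P)$. For $(\sM,P)\in\sE_j$ the following hold.
\begin{enumerate}
\item The counit $\epsilon\colon\Mod(\End(P))\to\sM$ is an equivalence if and only if $P$ is atomic and $\Hom(P,-)$ is conservative.
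\item The module $\langle P\rangle$ belongs to $\PP_{j+1}$. It equals $\sM$ if and only if $\Hom(P,-)$ is conservative.
\end{enumerate}
\end{lemma}

\begin{proof}
Marked morphisms $\Mod(R)\to(\sM,P)$ correspond to left $R$-module structures on $P$, and hence to algebra maps $R\to\Hom(P,P)$ \cite[Theorem 4.8.4.1 and Corollary 4.7.1.41]{HA}. This gives the right adjoint, which is lax symmetric monoidal because $\Mod$ is symmetric monoidal. Part (1) is \cite[Proposition 4.8.5.8]{HA}.

If $P$ is atomic, the map $N\to\Hom(P,\epsilon N)$ is an equivalence for free modules $N$, and hence for all $N$. So $\epsilon$ is fully faithful with image $\langle P\rangle$, and (2) follows from (1). If $j=0$, then $\langle P\rangle$ is generated under colimits by a small set of objects of a presentable category, so it is presentable and coreflective. The coreflection maps are inverted by $\Hom(P,-)$, so conservativity implies $\langle P\rangle=\sM$. The converse is clear.
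\end{proof}

\subsection{The relative monodromy functor}
We now construct $\mu_m(f)$, and reduce its invertibility to the conservativity of certain global sections functors (Proposition \ref{prop:criterion}).

\begin{lemma}\label{lem:end}
Let $g\colon Y\to Z$ be a map of spaces and let $j\geqslant0$. Then $g_!\colon\Loc^j(Y)\to\Loc^j(Z)$ preserves atomic objects, and $\Hom(g_!\one,-)\simeq\Gamma(Y,g^*-)$. If $j\geqslant1$, then $g_!\one$ is atomic, and there is an equivalence of marked objects
\[
\bigl(\End(g_!\one),\id\bigr)\simeq\bigl(\Loc^{j-1}(Y\times_ZY),\Delta_!\one\bigr),
\]
where $\Delta$ is the diagonal.
\end{lemma}

\begin{proof}
The right adjoint $g^*$ of $g_!$ is linear and preserves colimits. Together with Lemma \ref{lem:ambi}(1), this proves everything except the last assertion. By the same lemma, the stalk of $g_!\one$ at $z$ is $\Loc^{j-1}(Y_z)$, where $Y_z$ is the fibre of $g$. Hence
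\[
\End(g_!\one)\simeq\lim_{y\in Y}\Loc^{j-1}(Y_{g(y)})\simeq\Loc^{j-1}(Y\times_ZY).
\]
The identity corresponds to the section $y\mapsto y_!\one$. Its value at $(y,y')$ is the tensor of $\one$ with the space of paths from $y$ to $y'$ in $Y_{g(y)}$. This space is the fibre of $\Delta$ over $(y,y')$.
\end{proof}

\begin{construction}\label{constr}
Let $n\geqslant1$ and let $f\colon Y\to X$ be a map of connected spaces. For $r\geqslant0$, the \emph{relative loop space} is
\[
\Omega^r_YX=\Map(S^{r-1},Y)\times_{\Map(S^{r-1},X)}X,
\]
where $S^{-1}=\varnothing$. Let $\delta_r\colon Y\to\Omega^r_YX$ be the inclusion of constant maps. Then $\delta_0=f$. Decomposing $S^r$ into hemispheres identifies $\delta_{r+1}$ with the diagonal of $\delta_r$.

Let $\sH_0(f)$ be the marked object $(\Loc^n(X),f_!\one)$. Suppose that, for some $r\leqslant n$, we have an $\EE_r$-algebra $\sH_r(f)$ in $\PP_{n+1-r}$ whose underlying marked object is
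\begin{equation}\label{eq:H}
\bigl(\Loc^{n-r}(\Omega^r_YX),\ \delta_{r!}\one\bigr).
\end{equation}
This lies in $\sE_{n-r}$ by Lemma \ref{lem:end}. By Lemma \ref{lem:morita}, the object $\sH_{r+1}(f)=\End(\delta_{r!}\one)$ is an $\EE_{r+1}$-algebra in $\PP_{n-r}$, and the counit
\[
\epsilon_r\colon\Mod(\sH_{r+1}(f))\longrightarrow\sH_r(f)
\]
is a map of $\EE_r$-algebras. If $r<n$, then Lemma \ref{lem:end} shows that $\sH_{r+1}(f)$ is again of the form \eqref{eq:H}, and the induction continues. For $1\leqslant m\leqslant n+1$ we set
\[
\mu_m(f)=\epsilon_0\circ\Mod(\epsilon_1)\circ\dots\circ\Mod^{m-1}(\epsilon_{m-1})\colon\Mod^m(\sH_m(f))\longrightarrow\Loc^n(X).
\]
\end{construction}

\begin{defn}
A map $g\colon Y\to Z$ is \emph{$j$-generating} if $\Gamma(Y,g^*-)\colon\Loc^j(Z)\to\PP_j$ is conservative. By Lemma \ref{lem:morita}, this is equivalent to $\langle g_!\one\rangle=\Loc^j(Z)$.
\end{defn}

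For $j\geqslant1$, a space $Y$ is \emph{$j$-affine} if $\Gamma(Y,-)\colon\Loc^j(Y)\to\PP_j$ is monadic, that is, if it identifies $\Loc^j(Y)$ with modules over $\Loc^{j-1}(Y)$. By Lemmas \ref{lem:morita} and \ref{lem:end}, this holds exactly when $\id_Y$ is $j$-generating.

\begin{lemma}\label{lem:formal}
A $j$-generating map is surjective on $\pi_0$. If $g$ is $j$-generating and $g'$ is surjective on $\pi_0$, then $g'g$ is $j$-generating. Consequently, if $g\colon Y\to Z$ has a retraction, then $g$ is $j$-generating if and only if it is surjective on $\pi_0$ and $\id_Y$ is $j$-generating.
\end{lemma}

\begin{proof}
Since $\sA$ is not terminal, induction on $j$ shows that $\varnothing\to\one$ is not an equivalence in $\PP_j$. Placed on a component missed by $g$, this morphism contradicts conservativity. The second claim holds because $g'^*$ is conservative. For the third, apply the second to $g=g\circ\id_Y$ and to $\id_Y=\rho\circ g$, where $\rho$ is a retraction.
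\end{proof}

\begin{proposition}\label{prop:criterion}
In the situation of Construction \ref{constr}, let $0\leqslant d\leqslant n$ and $m=n+1-d$. The following are equivalent.
\begin{enumerate}
\item The functor $\mu_m(f)$ is an equivalence.
\item The marked object $(\Loc^n(X),f_!\one)$ is equivalent to $\Mod^m(B)$ for some $\EE_m$-algebra $B$ in $\PP_d$.
\item The following four conditions hold:
\begin{enumerate}
\item $f$ is $(n-d)$-connected;
\item $f$ is $n$-generating;
\item $\id_Y$ is $j$-generating for $d\leqslant j<n$;
\item if $d=0$, the object $\one\in\Loc^0(Y)$ is atomic.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2). Assume (2). Since $\Mod$ is fully faithful, $\epsilon_0$ is an equivalence and $\sH_1(f)\simeq\Mod^{m-1}(B)$ as algebras, hence as marked objects. Repeating this, we find that $\epsilon_0,\dots,\epsilon_{m-1}$ are equivalences. This in turn implies (1).

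It remains to see that $\epsilon_0,\dots,\epsilon_{m-1}$ are equivalences exactly when (3) holds. By Lemmas \ref{lem:morita} and \ref{lem:end}, $\epsilon_r$ is an equivalence if and only if $\delta_r$ is $(n-r)$-generating and, in the case $r=n$, the object $\delta_{n!}\one$ is atomic. For $r=0$ this is (b). For $r\geqslant1$, evaluation at a point of $S^{r-1}$ is a retraction of $\delta_r$. Since pushforward preserves atomic objects, $\delta_{n!}\one$ is atomic if and only if $\one\in\Loc^0(Y)$ is. By Lemma \ref{lem:formal}, the remaining conditions are (c) and the surjectivity of $\pi_0(\delta_r)$ for $1\leqslant r\leqslant n-d$. If $F$ is the fibre of $f$, then $\pi_0(\delta_r)$ is surjective exactly when every map $S^{r-1}\to F$ is null-homotopic. So these surjectivity conditions amount to (a).
\end{proof}

\begin{exmp}\label{ex:point}
Let $f=x\colon *\to X$ be a base point, so that $\Omega^r_YX=\Omega^rX$. Looping the map $X\to\Loc^n(X)^{\simeq}$, $z\mapsto z_!\one$, gives maps of $\EE_r$-algebras
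\[
\Omega^rX\otimes\one\longrightarrow\sH_r(x).
\]
They are equivalences, by induction on $r$ and the base change formula $z^*z_!\one\simeq\Omega_zZ\otimes\one$ for a point $z$ of a space $Z$. Conditions (b), (c) and (d) are automatic. Hence $\mu_m(x)$ is an equivalence if and only if $X$ is $(m-1)$-connected. For $m=n+1$ we recover \eqref{pps}, together with a converse valid for every $\sA$.
\end{exmp}

\section{Generators and the relative monodromy equivalence}\label{sec:two}

In this section we compare generation for a map with generation for its loops, one categorical level lower. Theorem \ref{A} follows at once, and the same comparison will be used throughout Section \ref{sec:three}.

\subsection{Looping and delooping generating maps}

\begin{proposition}\label{prop:loop}
Let $j\geqslant1$, let $f\colon(Y,y)\to(X,x)$ be a based map of connected spaces, and let $u=\Omega_0f\colon\Omega_0Y\to\Omega_0X$. Let $e\in\Omega_0X$ be the constant loop. If $j=1$, assume that $\sA$ is pointed.
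\begin{enumerate}
\item Suppose that $\pi_1(f)$ is surjective or that $X$ is a loop space. If $f$ is $j$-generating, then $u$ is $(j-1)$-generating.
\item If $j\geqslant2$ and $u$ is $(j-1)$-generating, then $f$ is $j$-generating.
\item Let $j=1$. Suppose either that $\Omega_0Y$ is contractible, or that $\sA$ is stable and $e_!\one$ lies in the thick subcategory of $\Loc^0(\Omega_0X)$ generated by $u_!\one$. Then $f$ is $1$-generating.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H=\Omega Y$ and $G=\Omega X$, with identity components $H_0$ and $G_0$. In all cases $\PP_{j-1}$ is pointed. So in any $\PP_{j-1}$-module, a summand of a coproduct is a retract of it.

(1) We first note that for $g\in G$ the conjugate $g^{-1}ug\colon H_0\to G_0$ is equivalent to $u$ as a space over $G_0$. If $\pi_1(f)$ is surjective, the two maps differ up to homotopy by a conjugation of $H_0$. If $X$ is a loop space, conjugation by $g$ is homotopic to the identity.

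Consider $Q=x_!\one\in\Loc^j(X)$. Its stalk is $Q_x=\Loc^{j-1}(G)$, with $G$ acting by left translation. If $F$ is the fibre of $f$, then $\Gamma(Y,f^*Q)=\Loc^{j-1}(F)$, and evaluation at $y$ is restriction along the connecting map $q\colon G\to F$. Set
\[
P=\coprod_{[g]\in\pi_0G}(gu)_!\one\in Q_x.
\]
This is the pushforward of $\one$ along a map $\pi_0G\times H_0\to G$, so $\langle P\rangle\in\PP_j$ by Lemmas \ref{lem:morita} and \ref{lem:end}. Left translations preserve $P$ up to equivalence. Therefore $\langle P\rangle$ is the stalk of a local system of full subcategories $Q'\subseteq Q$, and the inclusion is a morphism of $\Loc^j(X)$.

We claim that $q^*$ takes values in $\langle P\rangle$. Since $Y$ is connected, $q$ is surjective on $\pi_0$. So $\Loc^{j-1}(F)$ is generated under colimits and tensors by the objects $q(g)_!\one$, for $g\in G$. By base change, $q^*q(g)_!\one$ is the pushforward of $\one$ along the map $H\to G$, $h\mapsto f(h)g$. On a component $h'H_0$, this map becomes
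\[
H_0\longrightarrow G,\qquad h\longmapsto\bigl(f(h')g\bigr)\cdot\bigl(g^{-1}u(h)g\bigr).
\]
By our first observation, the pushforward of $\one$ along it is one of the summands of $P$. This proves the claim.

The fully faithful functor $\Gamma(Y,f^*Q')\to\Gamma(Y,f^*Q)$ is therefore an equivalence. Since $f$ is $j$-generating, $Q'=Q$, that is, $\langle P\rangle=\Loc^{j-1}(G)$. Restriction to $G_0$ is linear, colimit-preserving and essentially surjective, and it takes $P$ to $u_!\one$. Hence $\langle u_!\one\rangle=\Loc^{j-1}(G_0)$.

(2) and (3). Let $\sC\in\Loc^j(X)$, and let $U\colon\Gamma(Y,f^*\sC)\to\sC_x$ be evaluation at $y$. For $c\in\sC_x$, the orbit map $G_0\to\sC_x$ extends by Lemma \ref{lem:ambi}(1) to a linear colimit-preserving functor $a_c\colon\Loc^{j-1}(G_0)\to\sC_x$. We have
\[
a_c(e_!\one)\simeq c,\qquad a_c(V\otimes u_!\one)\simeq\colim_{h\in H_0}h(V\otimes c).
\]
The second object is a retract of $UL(V\otimes c)$, by Lemma \ref{lem:ambi}(2). It follows that the image of $U$ generates $\sC_x$ in the following sense. In case (2), it generates under colimits. In the two cases of (3), it generates under retracts and as a thick subcategory, respectively.

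Now let $\phi\colon\sC\to\sD$ be a morphism such that $\Gamma(Y,f^*\phi)$ is an equivalence. Consider the map
\begin{equation}\label{eq:ff}
\Map_{\sC_x}(c,c')\longrightarrow\Map_{\sD_x}(\phi c,\phi c').
\end{equation}
In case (2), take $c=Us$. By Lemma \ref{lem:ambi}(3), the map \eqref{eq:ff} is identified with $\Map(s,Rc')\to\Map(\phi s,\phi Rc')$, which is an equivalence. The objects $c$ for which \eqref{eq:ff} is an equivalence for all $c'$ are closed under colimits. So $\phi_x$ is fully faithful.

In case (3), take $c'=Us$. By Lemma \ref{lem:ambi}(2), the map \eqref{eq:ff} is identified with the equivalence $\Map(Lc,s)\to\Map(\phi Lc,\phi s)$. The objects $c'$ for which \eqref{eq:ff} is an equivalence for all $c$ are closed under retracts, and in the stable case they form a thick subcategory. Again $\phi_x$ is fully faithful.

In both cases the essential image of $\phi_x$ is closed under colimits and contains the image of $U\colon\Gamma(Y,f^*\sD)\to\sD_x$. It is also closed under retracts, and is thick in the stable case. So it is all of $\sD_x$. Since $X$ is connected, $\phi$ is an equivalence.
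\end{proof}

\subsection{Monodromy relative to a truncated space}

\begin{theorem}\label{thm:truncated}
Let $n\geqslant1$ and $0\leqslant d\leqslant n$. Let $f\colon Y\to X$ be an $(n-d)$-connected map of connected spaces, with $Y$ $d$-truncated. If $d\geqslant1$, assume that $\sA$ is pointed or that $Y$ is $(d-1)$-truncated. Then $\mu_{n+1-d}(f)$ is an equivalence.
\end{theorem}

\begin{proof}
If $d=0$, then $Y$ is contractible and this is Example \ref{ex:point}. Let $j\geqslant d\geqslant1$. The identity of $\Omega_0^{j-1}Y$ is $1$-generating. Indeed, if $Y$ is $(d-1)$-truncated, this space is contractible; otherwise $\Omega_0^jY$ is contractible and Proposition \ref{prop:loop}(3) applies. Using Proposition \ref{prop:loop}(2) $j-1$ times, we find that $\id_Y$ is $j$-generating. This gives condition (c) of Proposition \ref{prop:criterion}. The case $j=n$ and Lemma \ref{lem:formal} give condition (b).
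\end{proof}

\begin{exmp}\label{ex:bases}
Let $\sA$ be pointed.
\begin{enumerate}
\item Let $n\geqslant2$, let $X$ be any connected space, and let $Y\to X$ be a map from a wedge of circles which is surjective on $\pi_1$. Then
\[
\Loc^n(X)\simeq\Mod^2\bigl(\Loc^{n-2}(\Omega^2_YX)\bigr).
\]
For $n\geqslant3$ this holds for every $\sA$.
\item Let a discrete group $\pi$ act on an $(n-1)$-connected space $E$ with a fixed point, and let $X=E_{h\pi}$. The section $B\pi\to X$ is $(n-1)$-connected. So $\Loc^n(X)$ is obtained by taking modules $n$ times over the $\EE_n$-monoidal category of ordinary local systems on $\Omega^n_{B\pi}X$.
\end{enumerate}
\end{exmp}

\section{The sharp equivalence over a field}\label{sec:three}

From now on $\sA=\Mod_{\kk}$, for a field $\kk$ of characteristic $p\geqslant0$. Homology has coefficients in $\kk$, \emph{finite-dimensional} refers to total dimension, and \emph{acyclic} means having the homology of a point.

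At the lowest categorical level, Proposition \ref{prop:loop} leaves a gap: generation under colimits is necessary, while thick generation is sufficient. In Section \ref{sec:ordinary} we show that the two agree in the cases we need. We then deduce Theorems \ref{C}, \ref{B} and \ref{D}, in this order.

\subsection{Generators for ordinary local systems}\label{sec:ordinary}
We shall use the following form of the Milnor--Moore theorem \cite[Appendix]{MM}. If $p=0$ and $W$ is a connected loop space, then $\Hb(W)$ is the enveloping algebra of the graded Lie algebra $\pi_\bullet W\otimes\kk$. By Poincar\'e--Birkhoff--Witt, no nonzero element of even degree of this Lie algebra is nilpotent in $\Hb(W)$. Moreover, $\Hb(W)$ is finite-dimensional if and only if $\pi_\bullet W\otimes\QQ$ is finite-dimensional and concentrated in odd degrees.

The first lemma adapts Sweedler's proof that a Hopf algebra containing a nonzero integral is finite-dimensional \cite{Swe}.

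\begin{lemma}\label{lem:hopf}
Let $\Lambda$ be a non-negatively graded Hopf algebra over $\kk$, with bijective antipode $\sigma$, counit $\varepsilon$ and augmentation ideal $I$. Suppose that for every sequence $x_1,x_2,\dots$ of homogeneous elements of $I$, some product $x_r\cdots x_1$ vanishes. Then $\Lambda$ is Artinian.
\end{lemma}

\begin{proof}
Homogeneous elements of $I$ are nilpotent. There is also a homogeneous $t\neq0$ with $It=0$: otherwise, starting from $1$, we could multiply on the left by homogeneous elements of $I$ forever without reaching zero.

For $h\in\Lambda$ write $\Delta h=\sum h'\otimes h''$. In the graded tensor product $\Lambda\otimes\Lambda$ we have $1\otimes h=\sum(\sigma h'\otimes1)\Delta h''$. Multiplying on the right by $\Delta t$ and using $h''t=\varepsilon(h'')t$, we get
\[
(1\otimes h)\Delta t=(\sigma h\otimes1)\Delta t.
\]
Write $\Delta t=\sum_ia_i\otimes b_i$, with homogeneous factors and with the $b_i$ linearly independent. Let $J$ be the span of the $a_i$. The left side lies in $J\otimes\Lambda$, so $(\sigma h)a_i\in J$ for all $i$. Thus $J$ is a finite-dimensional left ideal.

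Since $t=\sum\varepsilon(a_i)b_i$, some $a_i$ has $\varepsilon(a_i)\neq0$. It has degree zero and $a_i-\varepsilon(a_i)$ is nilpotent, so $a_i$ is a unit. Hence $J=\Lambda$. Finally, the degree zero part of $I$ is a nil ideal of a finite-dimensional algebra, so it is nilpotent. As the grading is bounded, $I$ is nilpotent.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $u\colon S\to T$ be a based map of connected spaces which is either an identity or a loop map. If $u$ is $0$-generating, then the image of $\Hb(\Omega S)\to\Hb(\Omega T)$ is Artinian. In particular, $u$ has the following property.
\begin{itemize}
\item[$(\dagger)$] The image of $\pi_1(u)$ is a finite $p$-group. If $p=0$, then $\pi_a(u)\otimes\QQ=0$ for all odd $a>1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Lambda$ be the image. It is a Hopf algebra with involutive antipode; let $I$ be its augmentation ideal. Identify $\Loc^0(T)$ with left modules over $A=\Cb(\Omega T)$. Then $u_!\one$ corresponds to $M=\Cb(F)$, where $F$ is the fibre of $u$.

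The ideal $I$ acts by zero on $\Hb(F)$. This is clear if $u$ is an identity. If $u$ is a loop map, so is the action map $\Omega T\times F\to F$. It is therefore homotopic to $(\gamma,z)\mapsto\partial(\gamma)\cdot z$, where $\partial\colon\Omega T\to F$ is the connecting map. Since $\partial\circ\Omega u$ is null-homotopic, the claim follows.

Let $x_1,x_2,\dots\in I$ be homogeneous. Left multiplication by these elements defines a right $A$-module
\[
N=\colim\bigl(A\xrightarrow{\,x_1\,}A[-|x_1|]\xrightarrow{\,x_2\,}A[-|x_1|-|x_2|]\longrightarrow\cdots\bigr).
\]
The transition maps of the telescope $N\otimes_AM$ vanish on homology, so $N\otimes_AM=0$. Hence $N\otimes_A-$ vanishes on $\langle M\rangle$, which contains $A$ by hypothesis. So $N=0$. In particular the class $1$ dies in the telescope, that is, $x_r\cdots x_1=0$ for some $r$. By Lemma \ref{lem:hopf}, $\Lambda$ is Artinian.

The degree zero part of $\Lambda$ is the group algebra of the image of $\pi_1(u)$, and a group algebra is Artinian exactly when the group is a finite $p$-group. If $a>1$ is odd, a class in the image of $\pi_a(u)$ gives an element of $\Lambda$ of positive even degree $a-1$. This element is nilpotent, so for $p=0$ the class is torsion, by Milnor--Moore.
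\end{proof}

For the converse we need the structure of double loop spaces with finite homology. In positive characteristic this is a form of Hubbuck's torus theorem, which we deduce from the work of Dwyer and Wilkerson.

\begin{lemma}\label{lem:spheres}
Let $W$ be a connected double loop space with finite-dimensional homology.
\begin{enumerate}
\item If $p>0$, then $W^\wedge_p\simeq K(\ZZ_p^r,1)$ for some integer $r\geqslant0$.
\item There are finitely many maps $\alpha_i\colon S^{a_i}\to W$ whose product $\alpha\colon\prod_iS^{a_i}\to W$ is an isomorphism on homology. The $a_i$ are odd, and they equal $1$ if $p>0$. If $p=0$, the $\alpha_i$ may be replaced by any nonzero multiples.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p=0$, take any classes forming a homogeneous basis of $\pi_\bullet W\otimes\QQ$ and apply Milnor--Moore.

Let $p>0$. The simply connected space $B=(BW)^\wedge_p$ is the classifying space of the $p$-compact group $W^\wedge_p$. By \cite[Theorems 1.1--1.3]{DW}, the identity component of $\Map(B,B)$ is the classifying space of the product of a $p$-compact torus and a finite abelian $p$-group. Since $B$ is an H-space, it is a retract of this component. So the only nonzero homotopy group of $B$ is $\pi_2B$, and it is a direct summand of some $\ZZ_p^s$. Additive endomorphisms of $\ZZ_p^s$ are $\ZZ_p$-linear, so this proves (1).

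It follows that the mod $p$ cohomology of $W$ is an exterior algebra on $r$ classes of degree one. Choose $\alpha_1,\dots,\alpha_r\in\pi_1W$ forming a basis of $\pi_1W/p$. Their product $(S^1)^r\to W$ is an isomorphism on $\mathrm H^1$, hence on all of cohomology.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $u\colon S\to T$ be a based map of connected spaces, and let $e$ be the base point of $T$. Then $e_!\one$ lies in the thick subcategory generated by $u_!\one$ in each of the following cases.
\begin{enumerate}
\item The algebra $\Hb(\Omega S)$ is Artinian.
\item The map $u$ is a double loop map satisfying $(\dagger)$, and $\Hb(S)$ is finite-dimensional.
\item The map $u$ is a loop map satisfying $(\dagger)$, and $S$ is acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is the usual unipotence argument; compare \cite{MNN}. The local system on $S$ pushed forward from the base point has stalk $\Cb(\Omega S)$. Its Postnikov filtration is finite, and the layers are shifts of finite-dimensional representations of the finite $p$-group $\pi_1S$. These are finite extensions of trivial representations. So this local system lies in the thick subcategory generated by $\one$. Now apply $u_!$.

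(2) Let $\Pi$ be the image of $\pi_1(u)$, and let $c\colon S'\to S$ be the associated $\Pi$-covering. Since $\Pi$ is a finite $p$-group, $c_!\one$ is a finite extension of copies of $\one$. In particular $\Hb(S')$ is finite-dimensional. The space $S'$ is again a connected double loop space, and $uc$ lifts to a loop map $u'\colon S'\to\widetilde T$ into the universal cover.

Choose maps $\alpha_i$ for $S'$ as in Lemma \ref{lem:spheres}. We can arrange that each $u'\alpha_i$ is null-homotopic. This is automatic if $a_i=1$. If $a_i>1$, then $p=0$ and $u'\alpha_i$ is torsion by $(\dagger)$, so we replace $\alpha_i$ by a multiple. Since $u'$ is a loop map, $u'\alpha$ is then null-homotopic. Writing $\tilde e$ for the base point of $\widetilde T$, we get
\[
(u'\alpha)_!\one\simeq\Cb\Bigl(\prod_iS^{a_i}\Bigr)\otimes\tilde e_!\one.
\]

Let $C$ be the cofibre of $(u'\alpha)_!\one\to u'_!\one$. It is connective, and its colimit over $\widetilde T$ vanishes because $\alpha$ is an isomorphism on homology. If $C$ were nonzero, its lowest homology sheaf would be constant, and would survive in the colimit. So $C=0$, and $\tilde e_!\one$ is a retract of $u'_!\one$. Pushing forward to $T$, we see that $e_!\one$ is a retract of $u_!c_!\one$. The latter is a finite extension of copies of $u_!\one$.

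(3) Here $\Pi$ is a finite abelian $p$-group, and $\Pi\otimes\kk$ is a quotient of $\mathrm H_1(S)=0$. So $\Pi$ is trivial and $S'=S$. The proof of (2) applies with $\alpha\colon*\to S$.
\end{proof}

\subsection{The classification of \texorpdfstring{$n$}{n}-affine spaces}

\begin{theorem}\label{thm:affine}
Let $X$ be a connected space and let $j\geqslant0$. Then $\id_X$ is $j$-generating if and only if $\Hb(\Omega^{j+1}X)$ is Artinian. For $j=n\geqslant1$, this is equivalent to the $n$-affineness of $X$, and to the conditions on homotopy groups in Theorem \ref{C}.
\end{theorem}

\begin{proof}
Set $S=\Omega_0^jX$, so that $\Omega S=\Omega^{j+1}X$. If $\id_X$ is $j$-generating, then $\id_S$ is $0$-generating, by $j$ applications of Proposition \ref{prop:loop}(1). So $\Hb(\Omega S)$ is Artinian by Proposition \ref{prop:necessary}.

Conversely, suppose that $\Hb(\Omega S)$ is Artinian. By Proposition \ref{prop:sufficient}(1), the generator $e_!\one$ of $\Loc^0(S)$ lies in the thick subcategory generated by $\one$. For $j=0$ this concludes the argument. For $j\geqslant1$, the identity of $\Omega_0^{j-1}X$ is $1$-generating by Proposition \ref{prop:loop}(3), and so $\id_X$ is $j$-generating by Proposition \ref{prop:loop}(2).

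Finally, let $j=n\geqslant1$. The algebra $\Hb(\Omega^{n+1}X)$ is Artinian exactly when $\pi_{n+1}X$ is a finite $p$-group and the connected double loop space $W=\Omega_0^{n+1}X$ has finite-dimensional homology. For $p=0$ we conclude by Milnor--Moore, since $\pi_aW=\pi_{a+n+1}X$. For $p>0$, Lemma \ref{lem:spheres} shows that $\Hb(W)$ is finite-dimensional only if $W^\wedge_p\simeq K(\ZZ_p^r,1)$. The converse holds because this space has the mod $p$ homology of a torus. Now $W^\wedge_p$ is the $(n+1)$-fold loop space of the $p$-completed $(n+1)$-connected cover of $X$ \cite[Chapter VI]{BK}, which gives the stated condition.
\end{proof}

Since $\PP_n$ is pointed, a product of morphisms is an equivalence only if each factor is. So an arbitrary space is $n$-affine if and only if all its components are.

\begin{exmp}
Let $l$ be a prime. The space $K(\ZZ/l,n+1)$ is $n$-affine exactly when $p=l$, and $K(\ZZ/l,n+2)$ is $n$-affine exactly when $p\neq l$. The space $K(\ZZ^r,n+2)$ is $n$-affine over every field, while $K(\bigoplus_{\mathbb N}\ZZ,n+2)$ is $n$-affine over none. The sphere $S^3$ is $1$-affine exactly when $p=0$.
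\end{exmp}

\subsection{The necessary and sufficient condition}
We can now prove our main result.

\begin{theorem}\label{thm:sharp}
Let $0\leqslant d<n$ and let $f\colon Y\to X$ be a map of connected spaces. Then $\mu_{n+1-d}(f)$ is an equivalence if and only if conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem \ref{B} hold.
\end{theorem}

We need one more lemma, to the effect that a space and its loop space are rarely both finite.

\begin{lemma}\label{lem:two}
Let $Z$ be a connected space such that $\Hb(Z)$ is finite-dimensional and $\Hb(\Omega Z)$ is Artinian. Then $Z$ is simply connected, and both $Z$ and $\Omega Z$ are acyclic.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the top degrees of $\Hb(Z)$ and $\Hb(\Omega Z)$. The group $\pi_1Z$ is a finite $p$-group, so every finite-dimensional representation $V$ of it is a finite extension of trivial ones. Hence $\mathrm H_s(Z;V)=0$ for $s>a$. If $V\neq0$, then $V$ contains a trivial line, and the long exact sequence shows that $\mathrm H_a(Z;V)\neq0$.

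In the Serre spectral sequence of the path fibration, the corner term $E^2_{a,b}=\mathrm H_a(Z;\mathrm H_b(\Omega Z))$ is therefore nonzero, and no differential enters or leaves it. So $a=b=0$. In particular $\mathrm H_1(Z)=0$, which forces the finite $p$-group $\pi_1Z$ to be trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We compare conditions (1)--(3) with conditions (a)--(d) of Proposition \ref{prop:criterion}. Condition (a) is (1).

Next we show that (c) and (d) together are equivalent to (2). By Theorem \ref{thm:affine}, (c) says that $\Hb(\Omega^iY)$ is Artinian for $d<i\leqslant n$. Assume this, and let $d=0$. If $\one\in\Loc^0(Y)$ is atomic, then so is its pushforward $\Cb(Y)\in\Mod_{\kk}$, and so $\Hb(Y)$ is finite-dimensional. Conversely, if $\Hb(Y)$ is finite-dimensional, then $\Omega Y$ is acyclic by Lemma \ref{lem:two}. Thus the stalk functor $\Loc^0(Y)\to\Mod_{\kk}$ is an equivalence, and $\one$ is atomic.

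It remains to show that (b) is equivalent to (3), assuming (1) and (2). Let
\[
u=\Omega_0^nf\colon S=\Omega_0^nY\longrightarrow T=\Omega_0^nX.
\]
Since $d<n$, the map $\pi_1(f)$ is surjective and $\Hb(S)$ is finite-dimensional. If $p=0$, Milnor--Moore gives $\pi_aS\otimes\QQ=0$ for even $a$. Hence (3) is exactly property $(\dagger)$ for $u$.

Suppose that $f$ is $n$-generating. We apply Proposition \ref{prop:loop}(1) $n$ times. This is allowed at the first step because $\pi_1(f)$ is surjective, and afterwards because the target is a loop space. So $u$ is $0$-generating, and it satisfies $(\dagger)$ by Proposition \ref{prop:necessary}.

Suppose conversely that $u$ satisfies $(\dagger)$. If $n\geqslant2$, case (2) of Proposition \ref{prop:sufficient} applies. If $n=1$, then $d=0$ and $S$ is acyclic by Lemma \ref{lem:two}, so case (3) applies. By Proposition \ref{prop:loop}(3), the map $\Omega_0^{n-1}f$ is $1$-generating. By Proposition \ref{prop:loop}(2), $f$ is $n$-generating.
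\end{proof}

In most cases the conditions simplify further. Call an abelian group \emph{negligible} if it is torsion (for $p=0$) or uniquely $p$-divisible (for $p>0$). Recall that a connected simple space is acyclic if and only if all its homotopy groups are negligible \cite[Chapter V]{BK}.

\begin{corollary}\label{cor:explicit}
Suppose that $d=0$ or $d\leqslant n-2$. Then $\mu_{n+1-d}(f)$ is an equivalence if and only if:
\begin{itemize}
\item $f$ is $(n-d)$-connected and $\pi_{n+1}(f)=0$;
\item $\pi_{d+1}Y$ is a finite $p$-group, which is trivial if $d=0$;
\item $\pi_iY=0$ for $d+2\leqslant i\leqslant n$, and $\pi_iY$ is negligible for $i>n$.
\end{itemize}
\end{corollary}

\begin{proof}
Assume the conditions of Theorem \ref{B}. Apply Lemma \ref{lem:two} to $Y$ if $d=0$, and to $\Omega_0^{d+1}Y$ otherwise. We find that $\pi_iY$ is negligible for $i\geqslant d+2$, and that $\pi_1Y$ is trivial if $d=0$. By (2), the groups $\pi_iY$ with $d<i\leqslant n$ are finite $p$-groups, and by (3) so is the image of $\pi_{n+1}(f)$. A finite $p$-group which is a quotient of a negligible group is trivial. This gives the listed conditions.

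Conversely, the listed conditions imply that the components of $\Omega^iY$ are acyclic for $i>d$, so that $\Hb(\Omega^iY)=\kk[\pi_iY]$. If $d=0$, they also imply that $Y$ is acyclic. The conditions of Theorem \ref{B} follow.
\end{proof}

\subsection{The lowest level of monodromy data}
We end by asking, for a given $X$, how small $d$ can be made by a good choice of $Y$. By the proof of Proposition \ref{prop:criterion}, if $\mu_m(f)$ is an equivalence then so is $\mu_{m'}(f)$ for $1\leqslant m'\leqslant m$. So $\ell_n(X)\leqslant d$ if and only if $\mu_{n+1-d}(f)$ is an equivalence for some $f$.

\begin{corollary}\label{cor:level}
The three assertions of Theorem \ref{D} hold.
\end{corollary}

\begin{proof}
(1) If $\mu_{n+1}(f)$ is an equivalence, then $Y$ and $f$ are both $n$-connected by Corollary \ref{cor:explicit}. Hence $X$ is $n$-connected. The converse is Example \ref{ex:point}.

(2) The bound is Example \ref{ex:bases}(1). Let $X=S^2\vee S^2$, and suppose that $\mu_3(f)$ is an equivalence. Then $\pi_2(f)$ is surjective, so $f$ has a section up to homotopy, and $\pi_{n+1}(f)$ is surjective. But $\pi_{n+1}X$ is infinite, because $\pi_\bullet(\Omega X)\otimes\QQ$ is the free graded Lie algebra on two generators of degree one. This contradicts condition (3) of Theorem \ref{B}.

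(3) If the homotopy groups vanish as stated, then a section $\tau_{\leqslant d}X\to X$ is $(n-d)$-connected, and Theorem \ref{thm:truncated} applies.

Conversely, let $\mu_{n+1-d}(f)$ be an equivalence. Since $2d<n$, we have $d=0$ or $d\leqslant n-2$, so Corollary \ref{cor:explicit} applies. As $p=0$, it gives $\pi_iY=0$ for $d<i\leqslant n$. Since $f$ is $(n-d)$-connected and $d<n-d$, it follows that $\pi_iX=0$ for $d<i\leqslant n-d$, and that
\[
\tau_{\leqslant n}Y\simeq\tau_{\leqslant d}Y\simeq\tau_{\leqslant d}X.
\]
The space $\tau_{\leqslant n}Y$ is obtained from $Y$ by attaching cells of dimension at least $n+2$. The map $f$ extends over the $(n+2)$-cells because $\pi_{n+1}(f)=0$, and over the others because $X$ is $(n+1)$-truncated. The extension is the required section.
\end{proof}

\begin{exmp}
Let $p=0$ and $X=K(\pi,q)$, with $\pi$ nontrivial and $1\leqslant q\leqslant n$. Then
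\[
\ell_n(X)=\min(q,\,n+1-q).
\]
The identity gives $d=q$, and a base point gives $d=n+1-q$. Any $d$ smaller than both satisfies $d<q\leqslant n-d$, and is excluded by Theorem \ref{D}(3). The answer depends on the characteristic. If $p>0$, $q\geqslant2$ and $\pi$ is a finite $p$-group, then Theorem \ref{B} shows that the identity already works for $d=q-1$.
\end{exmp}

\end{document}
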